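# Perfectness of hyper-Bessel and Meijer G systems of every size

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Zhang proved that the mixed type system formed by two modified Bessel functions $I$ and two modified Bessel functions $K$ is perfect. We prove this for $p$ hyper-Bessel functions and $q$ Meijer $G$-functions, for all $p$ and $q$, all multi-indices, and any reference measure with infinite support and finite mixed moments. The $G$-functions are densities of products of beta and gamma variables with real parameters. We show that these weights, together with their multiples by powers of $x$, form Descartes systems, and we determine exactly for which parameters the Meijer weights do so. As applications, the Kuijlaars–Zhang weights and Wolfs' Jacobi-like weights are AT systems for all multi-indices, in explicit parameter ranges.

## 1. Introduction

### 1.1. Setting

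Let $\mathbf u=(u_0,\dots,u_{p-1})$ be a vector of functions on an open interval $\Delta\subset(0,\infty)$. We always extend a vector of length $p$ to a sequence by
$$u_{m+p}(x)=x\,u_m(x),\qquad m\in\mathbb Z. \tag{1}$$
A multi-index $\mathbf n\in\mathbb Z_{\ge0}^p$ corresponds to the set $I(\mathbf n)=\{kp+j:0\le j<p,\ 0\le k<n_j\}$. The vector $\mathbf u$ is an *AT system* if, for every $\mathbf n$, each nontrivial combination of the $u_m$ with $m\in I(\mathbf n)$ has at most $|\mathbf n|-1$ zeros in $\Delta$.

Take a second vector $\mathbf v$ of length $q$, a measure $\lambda$, and multi-indices with $|\mathbf n|=|\mathbf n'|+1$. Mixed type multiple orthogonal polynomials are polynomials $A_j$, not all zero, with $\deg A_j\le n_j-1$, such that $Q=\sum_{j<p}A_ju_j$ satisfies
$$\int Q\,v_n\,d\lambda=0\qquad (n\in I(\mathbf n')).$$
The pair $(\mathbf n,\mathbf n')$ is *normal* if every solution has $\deg A_j=n_j-1$ for all $j$. The system is *perfect* if all pairs are normal.

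### 1.2. Previous results

Put $\omega_{\mu,a}=x^{\mu/2}I_\mu(2a\sqrt x)$ and $\rho_{\nu,b}=x^{\nu/2}K_\nu(2b\sqrt x)$. Zhang [Z, Theorem 4.1] proved that the system
$$\mathbf u=(\omega_{\mu,a},\omega_{\mu+1,a}),\qquad \mathbf v=(\rho_{\nu,b},\rho_{\nu+1,b}),\qquad \mu>-1,\ \nu>0,\ b>a>0,$$
is perfect, and that $Q$ has $|\mathbf n'|$ sign changes. The proof builds on [VAY, CVA, FMM] and on the Nikishin property of each pair. Other results for **two** weights concern Tricomi and Gauss functions [LL1, LL2], the exponential integral [VAW], and Christoffel transforms of Nikishin pairs [Ko].

Nikishin systems of any size are perfect [FL], but I know of no Nikishin structure for general hypergeometric vectors with three or more components. For such vectors, the best results I know concern multi-indices near the diagonal, meaning $|n_i-n_j|\le1$.

- Kuijlaars and Zhang [KZ] treat the weights of products of Ginibre matrices on the step-line. Lima [L] treats general Meijer $G$ weights on the step-line, using branched continued fractions.
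- Wolfs [W] proves near-diagonal normality for Mellin convolutions of beta densities with parameters $a_j,b_j$. He proves the near-diagonal AT property under hypotheses that include $b_j-a_j\in\mathbb Z_{\ge0}\cup(|\mathbf n|-1,\infty)$ for all $j$ [W, Proposition 2.3]. He calls this the bottleneck of his method: without it, the beta convolution kernel is not totally positive of the required order.
- Mañas [M] pairs Wolfs' weights with a vector of powers, and obtains $p\times q$ mixed type systems in the near-diagonal range.

### 1.3. New results

For $I=\{m_1<\dots<m_N\}\subset\mathbb Z$, let $W_I$ be the Wronskian of $u_{m_1},\dots,u_{m_N}$. We call a real-analytic vector $\mathbf u$ a **Descartes vector** if $W_I>0$ on $\Delta$ for every finite $I$. This implies the AT property, and it also covers sets of exponents with arbitrary gaps.

**Hyper-Bessel vectors.** Let $\mu_0=0$ and $\mu_1,\dots,\mu_{p-1}>-1$. Define $\mathbf F$ by
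$$F_j(x)=\sum_{n\ge0}\frac{\prod_{0\le i<j}(n+\mu_i)}{\prod_{i=0}^{p-1}\Gamma(n+\mu_i+1)}\,x^n,\qquad 0\le j<p. \tag{2}$$
Up to constants, $F_0$ and the $F_j/x$ with $j\ge1$ are ${}_0F_{p-1}$ functions whose parameters differ by integers.

**Meijer vectors.** Write $\hat f(s)=\int_0^\infty f(x)x^{s-1}dx$. Let
$$g_{\alpha,\beta}(x)=\frac{x^\alpha(1-x)^{\beta-\alpha-1}}{\Gamma(\beta-\alpha)}\mathbf 1_{(0,1)}(x)\quad(\alpha<\beta<\infty),\qquad g_{\alpha,\infty}(x)=x^\alpha e^{-x}.$$
Choose $\alpha_k\in\mathbb R$ and $\beta_k\in(\alpha_k,\infty]$ for $0\le k<q$. Extend them to all $k\in\mathbb Z$ by $\alpha_{k+q}=\alpha_k+1$ and $\beta_{k+q}=\beta_k+1$. Let $G_m$ be the Mellin convolution of the $g_{\alpha_k,\beta_k}$ with $m\le k<m+q$. For large $\operatorname{Re}s$,
$$\hat G_m(s)=\prod_{k=m}^{m+q-1}\frac{\Gamma(s+\alpha_k)}{\Gamma(s+\beta_k)}, \tag{3}$$
where denominators with $\beta_k=\infty$ are omitted. Thus $G_{m+q}=xG_m$, in agreement with (1).

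Let $\kappa$ be the number of infinite values among $\beta_0,\dots,\beta_{q-1}$. Each $G_m$ is a Meijer function $G^{q,0}_{q-\kappa,q}$. We consider $\mathbf G=(G_0,\dots,G_{q-1})$ on $(0,1)$ if $\kappa=0$, and on $(0,\infty)$ otherwise.

**Theorem 1.**

1. Every hyper-Bessel vector $\mathbf F$ is a Descartes vector on $(0,\infty)$.
2. A Meijer vector $\mathbf G$ is a Descartes vector if and only if
$$\alpha_i<\beta_j\quad\text{for all integers } i\le j. \tag{A}$$
3. If $\alpha_i=\beta_j$ for some $i<j$, then no mixed type system containing $\mathbf G$ is perfect.

Condition (A) consists of finitely many inequalities: for $0\le i,j<q$, it requires $\alpha_i<\beta_j$ if $i\le j$, and $\alpha_i<\beta_j+1$ if $i>j$. It holds whenever $\max_{0\le k<q}\alpha_k<\min_{0\le k<q}\beta_k$. It involves no integrality assumption.

**Theorem 2.** Let $p,q\ge1$ and $a,b>0$. Let $\mathbf u(x)=\mathbf F(ax)$ and $\mathbf v(x)=\mathbf G(bx)$, where (A) holds. More generally, let $\mathbf u,\mathbf v$ be any Descartes vectors of lengths $p,q$. Let $\lambda$ be a positive measure with infinite support on their common interval $\Delta$, such that $M_{mn}=\int u_mv_n\,d\lambda$ is finite for $m,n\ge0$.

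**Then the system is perfect.** Moreover:

- **(a)** All minors of $M$ are positive.
- **(b)** Let $I,J\subset\mathbb Z_{\ge0}$ be any finite sets with $|I|=|J|+1$. Up to a factor, there is a unique nonzero $Q_{I,J}=\sum_{m\in I}c_mu_m$ orthogonal to all $v_n$ with $n\in J$. Its coefficients are nonzero and alternate in sign.
- **(c)** $Q_{I,J}$ has exactly $|J|$ zeros in $\Delta$, all simple. They strictly interlace those of $Q_{I\cup\{m\},J\cup\{n\}}$, for any nonnegative $m\notin I$ and $n\notin J$.
- **(d)** Let $I=\{0,\dots,N\}$ and write $Q_{I,J}=\sum_{j<p}A_ju_j$. Then each $A_j$ with $j\le N$ has only real zeros. They are positive for odd $p$ and negative for even $p$.
- **(e)** Let $Q_n=Q_{\{0,\dots,n\},\{0,\dots,n-1\}}$, normalized by $c_n=1$. The matrix of multiplication by $x$ in the basis $(Q_n)$ is a product of $q$ lower and $p$ upper bidiagonal matrices, each positive on its two diagonals.

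The measure $d\lambda=x^\sigma dx$ is admissible for $\mathbf F(ax)$ and $\mathbf G(bx)$ if $\sigma+1+\min_{0\le k<q}\alpha_k>0$ and either $\kappa<p$, or $\kappa=p$ and $a<b$. Indeed, integrating (2) term by term with (3) gives a series of nonnegative terms whose $n$th ratio is asymptotic to $(a/b)n^{\kappa-p}$.

**Zhang's theorem is the case $p=q=\kappa=2$.** Take $\mu_1=\sigma=\mu$ and $(\alpha_0,\alpha_1)=(\nu,0)$. Then, for $j=0,1$,
$$\omega_{\mu+j,a}(x)=a^{\mu-j}x^\mu F_j(a^2x),\qquad \rho_{\nu+j,b}(x)=\tfrac12b^{-\nu-j}G_j(b^2x).$$
The hypothesis $\nu>0$ can therefore be weakened to $\mu+\nu>-1$.

Away from the diagonal, the AT property depends on the basis of weights and not only on its span. So we also treat bases used in the literature.

**Theorem 3.** The following are Descartes vectors.

1. *Kuijlaars–Zhang weights:* $\hat w_k(s)=(s+\nu_1)_k\prod_{j=1}^q\Gamma(s+\nu_j)$ for $0\le k<q$, provided at most one $\nu_j$ exceeds $\nu_1+1$. For $q=3$ this condition is necessary, even for the AT property.
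2. *Wolfs' Jacobi-like weights:* $\hat w_j(s)=(s+b_j)^{-1}\prod_{i=1}^q\Gamma(s+a_i)/\Gamma(s+b_i)$ for $1\le j\le q$, provided $\max_i a_i\le b_1<\dots<b_q$.
3. *Exponential integrals* (a system suggested in [VAW, §5]): $(E_{\nu_1+1},\dots,E_{\nu_{q-1}+1},e^{-x})$, provided $-1<\nu_1<\dots<\nu_{q-1}<\nu_1+1$.

Part 1 covers products of any number of square Ginibre matrices. It covers any set of parameters once the largest is labelled $\nu_1$. Part 2 removes both the near-diagonal restriction and the integrality restriction of [W] in the stated range. That range does not contain all of Wolfs' integer cases.

The main new content is Theorems 1 and 3 for vectors of length at least three. Theorem 2 follows from them by classical total positivity arguments.

**Method.** We never ask a single beta kernel to be totally positive. Instead, a contiguous relation expresses $(G_m(x))_m$ as an infinite product of totally nonnegative periodic matrices, independent of $x$, applied to $(x^{m/q})_m$ and renormalized. These matrices are, up to scaling, the "curls" of Lam and Pylyavskyy [LP]. Convergence follows from a contraction argument in the spirit of Birkhoff [B]. Related contiguous relations and parameter inequalities occur, for moments, in [L]. When $\kappa=q$, the total nonnegativity is close to a theorem of Karlin and Proschan [KP] on convolutions.

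## 2. Two criteria

Call $\mathbf u$ *totally nonnegative* (TN) if $\det(u_{m_i}(x_j))\ge0$ whenever $m_1<\dots<m_N$ and $x_1<\dots<x_N$.

We use the classical Wronskian criterion [KS, Chapter XI, §1]. If the Wronskians of $f_1,\dots,f_k$ are positive on an interval for every $k\le N$, then:

> **(C)** Every nontrivial combination of $f_1,\dots,f_N$ has at most $N-1$ zeros, counted with multiplicity, and $\det(f_i(x_j))>0$ for $x_1<\dots<x_N$.

So (C) holds for every finite subsequence of a Descartes vector.

The first lemma shows that relation (1) makes strictness automatic.

**Lemma 4.** Let $\mathbf u$ be a TN vector of positive real-analytic functions. If the $u_m$, $m\in\mathbb Z$, are linearly independent, then $\mathbf u$ is a Descartes vector.

*Proof.* Divide $\det(u_{m_i}(x_j))$ by $\prod_{i<j}(x_j-x_i)$ and let the points coalesce. This gives $W_I\ge0$. Analyticity and independence give $W_I\not\equiv0$.

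Let $I$ and $J$ have the same size and differ in one element. Jacobi's identity for Wronskians gives
$$\Big(\frac{W_J}{W_I}\Big)'=\pm\frac{W_{I\cap J}\,W_{I\cup J}}{W_I^2},$$
where $W_\emptyset=1$ and the sign depends only on $I,J$. Thus $R=W_J/W_I$ is a nonnegative meromorphic function whose derivative has a fixed sign.

Near $x_0\in\Delta$, write $R\sim C(x-x_0)^k$ with $C\ne0$. Since $R\ge0$, the integer $k$ is even. If $k\ne0$, then $R'$ changes sign at $x_0$. Hence $k=0$, so $W_I$ and $W_J$ have the same zeros.

Any two $N$-element sets are joined by a chain of such exchanges. Therefore all Wronskians of order $N$ have the same zeros. By (1),
$$W_{\{0,p,\dots,(N-1)p\}}=u_0^N\prod_{k=0}^{N-1}k!>0.$$
So none of them vanishes. ∎

The second lemma is the main step.

**Lemma 5.** Let $\mathbf u^{(0)},\mathbf u^{(1)},\dots$ be vectors of length $q$ of positive functions on $(0,1)$. Suppose that
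$$u^{(d)}_m-u^{(d)}_{m+1}=c^{(d)}_m\,u^{(d+1)}_m\qquad(m\in\mathbb Z,\ d\ge0), \tag{4}$$
with constants $c^{(d)}_m=c^{(d)}_{m+q}>0$. Then $\mathbf u^{(0)}$ is TN.

*Proof.* For $x\in(0,1)$, let $\mathcal C_x$ be the cone of nonnegative sequences with $z_{m+q}=xz_m$. Define $T_d:\mathcal C_x\to\mathcal C_x$ by
$$(T_dz)_m=\sum_{k\ge m}c_k^{(d)}z_k.$$
The series converges geometrically. Since $u_m^{(d)}(x)\to0$ as $m\to\infty$, summing (4) gives
$$u^{(d)}(x)=T_d\,u^{(d+1)}(x). \tag{5}$$

*Step 1: $T_d$ maps TN vectors to TN vectors.* In $\det\big((T_dz(x_j))_{m_i}\big)$, subtract from each row the next one, and expand by multilinearity. With $m_{N+1}=\infty$, the result is
$$\sum_{m_i\le k_i<m_{i+1}}\ \prod_i c^{(d)}_{k_i}\ \det\big(z_{k_i}(x_j)\big).$$
Here $k_1<\dots<k_N$, so every term is nonnegative.

*Step 2: $T=T_d$ is a contraction, uniformly in $d$.* Fix $x$. For $z\in\mathcal C_x$ the sequence $Tz$ is nonincreasing. Hence $x(Tz)_0\le(Tz)_m\le(Tz)_0$ for $0\le m\le q$. If $w\in\mathcal C_x$ is positive, it follows that
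$$x\,\frac{(Tz)_0}{(Tw)_0}\le\frac{(Tz)_m}{(Tw)_m}\le x^{-1}\frac{(Tz)_0}{(Tw)_0}. \tag{6}$$
This holds for all $m$, because the middle term is $q$-periodic.

For positive $z,w\in\mathcal C_x$, let $r_-$ and $r_+$ be the minimum and maximum of $z_m/w_m$, and put $D(z,w)=r_+/r_--1$. By (6), $D(Tz,Tw)\le x^{-2}$.

Now put $t=(Tz)_0/(Tw)_0\in[r_-,r_+]$. Apply the left inequality of (6) to $z-r_-w$ and to $r_+w-z$. This gives
$$r_-+x(t-r_-)\le\frac{(Tz)_m}{(Tw)_m}\le r_+-x(r_+-t).$$
The lower bound is at least $r_-$, and the two bounds differ by $(1-x)(r_+-r_-)$. Therefore
$$D(Tz,Tw)\le(1-x)\,D(z,w).$$

*Step 3: passage to the limit.* The sequence $y_m(x)=x^{m/q}$ belongs to $\mathcal C_x$. It is TN, since its minors are generalized Vandermonde determinants. By Step 1, $K^{(d)}=T_0\cdots T_d\,y$ is TN. By (5) and Step 2,
$$D\big(K^{(d)}(x),u^{(0)}(x)\big)\le(1-x)^dx^{-2}\longrightarrow0.$$
Thus $K^{(d)}_m(x)/K^{(d)}_0(x)\to u^{(0)}_m(x)/u^{(0)}_0(x)$ for all $m$ and $x$. The TN property is preserved by pointwise limits and by multiplication by a positive function of $x$. The lemma follows. ∎

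## 3. Proof of Theorem 1

### 3.1. Hyper-Bessel vectors

Put $\theta=x\,d/dx$ and extend the parameters by $\mu_{m+p}=\mu_m-1$. Formula (2) with $j=p$ gives $xF_0$. Since $(\theta+\mu-1)(xf)=x(\theta+\mu)f$, we obtain
$$F_{m+1}=(\theta+\mu_m)F_m\qquad(m\in\mathbb Z).$$
So $F_{m+j}$ is obtained by applying a monic polynomial in $\theta$ of degree $j$ to $F_m$. Consequently,
$$x^{N(N-1)/2}\,W_{\{m,\dots,m+N-1\}}=\det(\theta^iF_{m+j})_{i,j=0}^{N-1}=\det(\theta^{i+j}F_m)_{i,j=0}^{N-1}.$$

By (1) and (2), $F_m=\sum_nf_{m,n}x^n$ with all $f_{m,n}\ge0$ and infinitely many of them positive. (In (2), the term $n=0$ vanishes when $j\ge1$.) The last determinant is thus a Hankel determinant of moments of the positive measure $\sum_nf_{m,n}x^n\delta_n$. This measure has infinite support, so the determinant is positive.

Fekete's lemma [P, Chapter 2] says the following about a matrix with $N$ rows. If all maximal minors of its first $N-1$ rows are positive, and all $N\times N$ minors with consecutive columns are positive, then all $N\times N$ minors are positive. Apply it to finite blocks of $(F_m^{(i)}(x))_{i,m}$, by induction on $N$. It gives $W_I>0$ for all $I$, which is part 1.

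### 3.2. Meijer vectors are positive and analytic

Suppose $\kappa=0$. Put $x=e^{-y}$ and $\delta_k=\beta_k-\alpha_k$. Then $g_{\alpha_k,\beta_k}=y^{\delta_k-1}h_k(y)$ for $y>0$, where $h_k$ is positive and real-analytic on $\mathbb R$. Hence
$$G_m(e^{-y})=y^{(\sum\delta_k)-1}\int_{t_k>0,\ \sum t_k=1}\ \prod_kt_k^{\delta_k-1}h_k(yt_k)\,dt.$$
This is positive and analytic for $y>0$.

Suppose $\kappa\ge1$. The factor $x^\alpha e^{-x}$ makes the convolution positive and continuous on $(0,\infty)$. By Stirling's formula, (3) decays exponentially on vertical lines. Mellin inversion then shows that $G_m$ is analytic.

### 3.3. Condition (A) implies total nonnegativity

First let $\kappa=0$. For $d\ge0$, let $\mathbf G^{(d)}$ be the Meijer vector with parameters $(\alpha_k,\beta_{k+d})$. Condition (A) says exactly that all these vectors are defined. They are positive on $(0,1)$ by §3.2. From (3),
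$$\hat G^{(d)}_{m+1}=\frac{s+\alpha_m}{s+\beta_{m+d}}\,\hat G^{(d)}_m,\qquad \hat G^{(d+1)}_m=\frac1{s+\beta_{m+d}}\,\hat G_m^{(d)}.$$
By uniqueness of the Mellin transform,
$$G^{(d)}_m-G^{(d)}_{m+1}=(\beta_{m+d}-\alpha_m)\,G_m^{(d+1)}.$$
The coefficients are positive and $q$-periodic in $m$. By Lemma 5, $\mathbf G$ is TN.

Now let $\kappa\ge1$. Replace each infinite $\beta_k$ by $\beta_k^L=L+\lfloor k/q\rfloor$. For large $L$, condition (A) still holds. So the resulting vector $\mathbf G^L$ is TN, and it remains TN when extended by zero to $(0,\infty)$. Put
$$H^L_m(x)=G_m^L(x/L^\kappa)\prod_k\Gamma(\beta_k^L),$$
where $k$ runs over the $\kappa$ replaced indices in $[m,m+q)$. The kernel $H_m^L(x)$ has nonnegative minors, and
$$\hat H^L_m(s)=\hat G_m(s)\prod_k\frac{L^s\,\Gamma(\beta^L_k)}{\Gamma(s+\beta_k^L)}\longrightarrow\hat G_m(s)\qquad(L\to\infty).$$

Fix $m_1<\dots<m_N$ and a large real $c$. Apply Lévy's continuity theorem on the line $\operatorname{Re}s=c$, in the variable $\log x$. It shows that the finite measures $x^{c-1}H^L_{m_i}dx$ converge weakly to $x^{c-1}G_{m_i}dx$.

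For disjoint compact intervals $B_1<\dots<B_N$, multilinearity gives
$$\det\Big(\int_{B_j}x^{c-1}H^L_{m_i}(x)\,dx\Big)\ge0.$$
Let $L\to\infty$. Then divide by the lengths of the intervals and shrink them to points. This shows that $\mathbf G$ is TN.

### 3.4. Independence and sharpness

Here we do not assume (A). Put $\ell_j(s)=s+\beta_j$ if $\beta_j<\infty$, and $\ell_j=1$ otherwise. By (3),
$$\hat G_{j+1}=\frac{s+\alpha_j}{\ell_j(s)}\,\hat G_j. \tag{7}$$
Fix $m\le n$. For $m\le k\le n+1$ we obtain
$$\hat G_k=\frac{\hat G_m}{\ell_m\cdots\ell_n}\,P_k,\qquad P_k(s)=\prod_{i=m}^{k-1}(s+\alpha_i)\prod_{j=k}^{n}\ell_j(s).$$
Expand the $P_k$ in the monic Newton basis $\prod_{i=m}^{k-1}(s+\alpha_i)$, $m\le k\le n+1$. The coefficient matrix is triangular, with diagonal entries $\prod_{j=k}^n\ell_j(-\alpha_k)$. Its determinant is
$$\Pi(m,n)=\prod_{m\le i\le j\le n}\ell_j(-\alpha_i).$$
Thus $G_m,\dots,G_{n+1}$ are linearly independent exactly when $\Pi(m,n)\neq0$. Also, for large $s_m<\dots<s_{n+1}$, the determinant $\det(\hat G_k(s_l))$ is a positive multiple of $\Pi(m,n)$.

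If (A) holds, then every $\Pi(m,n)$ is positive. By §§3.2–3.3 and Lemma 4, $\mathbf G$ is a Descartes vector.

Conversely, let $\mathbf G$ be a Descartes vector. Andréief's identity and (C) give
$$\det(\hat G_k(s_l))=\int_{x_m<\dots<x_{n+1}}\det(G_k(x_j))\,\det(x_j^{s_l-1})\,dx>0.$$
So $\Pi(m,n)>0$ for all $m\le n$. Induction on $n-m$ gives $\ell_n(-\alpha_m)>0$, which is (A). This proves part 2.

Finally, suppose $\alpha_i=\beta_j$ with $i<j$. Then $G_i,\dots,G_{j+1}$ are dependent, and by (1) we may assume $i\ge0$. If $\mathbf G$ is the first vector of a system, this relation is a solution of deficient degree for all large multi-indices. If $\mathbf G$ is the second vector, the orthogonality conditions are dependent for large multi-indices. The solution space then has dimension at least two, so it contains a solution of deficient degree. This proves part 3. ∎

## 4. Proof of Theorem 2

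A positive dilation of the variable preserves Descartes vectors. By Theorem 1, it suffices to treat general Descartes vectors $\mathbf u,\mathbf v$.

**(a)** By Andréief's identity and (C),
$$\det(M_{m_in_j})=\int_{x_1<\dots<x_N}\det(u_{m_i}(x_k))\det(v_{n_j}(x_k))\,d\lambda^N>0.$$

**(b)** Let $I=\{m_0<\dots<m_N\}$. By (a), the orthogonality conditions have rank $N$. By Cramer's rule, $c_{m_i}$ is proportional to $(-1)^i\det M_{I\setminus\{m_i\},J}$. Taking $I=I(\mathbf n)$ and $J=I(\mathbf n')$ proves perfectness.

**(c)** Let $N=|J|$. We claim that any nontrivial finite combination $R$ of the $u_m$, $m\ge0$, that is orthogonal to all $v_n$ with $n\in J$ has at least $N$ sign changes.

Suppose it has $k<N$. Choose a nontrivial combination $P$ of $k+1$ of these $v_n$ that vanishes at the $k$ sign changes. By (C), those zeros of $P$ are simple and there are no others. So $RP$ has constant sign and finitely many zeros, which contradicts $\int RP\,d\lambda=0$.

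By the claim and (C), $Q=Q_{I,J}$ has exactly $N$ zeros, all simple.

Let $\tilde Q=Q_{I\cup\{m\},J\cup\{n\}}$. By (b), $Q$ and $\tilde Q$ are independent. A nontrivial combination of them has at least $N$ sign changes and at most $N+1$ zeros with multiplicity, so it has no multiple zero. Hence $Q\tilde Q'-Q'\tilde Q$ never vanishes. It follows that $Q$ takes opposite signs at consecutive zeros of $\tilde Q$, which is the interlacing.

**(d)** Let $x_1<\dots<x_N$ be the zeros of $Q_{I,J}$. For $0\le k\le N$ and $m\in\mathbb Z$, let $f_m^{(k)}$ be the unique element of $u_{m+k}+\operatorname{span}(u_m,\dots,u_{m+k-1})$ that vanishes at $x_1,\dots,x_k$. In particular $f_m^{(0)}=u_m>0$, and $Q_{I,J}$ is a multiple of $f_0^{(N)}$.

For $k\ge1$, the function $f_m^{(k)}$ is a quotient of two determinants as in (C), so it is positive for $x>x_k$. Uniqueness gives $f^{(k)}_{m+p}=xf_m^{(k)}$ and
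$$f_m^{(k+1)}=f_{m+1}^{(k)}-\gamma_m^{(k)}f_m^{(k)},\qquad \gamma_m^{(k)}=\frac{f^{(k)}_{m+1}(x_{k+1})}{f^{(k)}_m(x_{k+1})}>0.$$
The $\gamma_m^{(k)}$ are $p$-periodic in $m$. Therefore
$$f_m^{(N)}=\sum_n(-1)^{N+m-n}S_{mn}u_n,$$
where $S$ is a product of $N$ nonnegative bidiagonal matrices and $S_{m+p,n+p}=S_{mn}$. All minors of $S$ are nonnegative. The same is then true of its Toeplitz submatrix $(S_{kp,\,lp+j})_{k,l}=(S_{0,(l-k)p+j})_{k,l}$.

By [AESW], if the Toeplitz matrix of a nonzero finite sequence has only nonnegative minors, its generating polynomial has only real nonpositive zeros. This applies to $\phi_j(z)=\sum_lS_{0,lp+j}z^l$, and $\phi_j(0)\ne0$ by (b). Since $A_j(x)$ is a multiple of $\phi_j((-1)^px)$, the assertion follows.

**(e)** We use the Christoffel factorization scheme described in [M, §2]; part (a) supplies the signs. Let $Q_n^{i,j}\in u_{i+n}+\operatorname{span}(u_i,\dots,u_{i+n-1})$ be orthogonal to $v_j,\dots,v_{j+n-1}$, and put $Q_{-1}^{i,j}=0$. Uniqueness gives
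$$Q_n^{i+1,j}=Q_{n+1}^{i,j}+\xi\,Q_n^{i,j},\qquad Q_n^{i,j}=Q_n^{i,j+1}+\eta\,Q_{n-1}^{i,j+1},\qquad xQ_n^{0,q}=Q_n^{p,0},$$
with constants $\xi,\eta$ depending on $n,i,j$.

The coefficient of $u_i$ in $Q_n^{i,j}$ has sign $(-1)^n$. Comparing coefficients of $u_i$ in the first identity gives $\xi>0$. By (a), $\int Q_n^{i,j+1}v_j\,d\lambda$ has sign $(-1)^n$. Integrating the second identity against $v_j$ gives $\eta>0$ for $n\ge1$.

To expand $xQ_n^{0,0}$, apply the second identity $q$ times, then the third, then the first $p$ times. This is the required factorization. ∎

**Remark.** Suppose one of the two vectors is only a continuous AT system. For index sets of the form $I(\mathbf n)$, the integrand in (a) still has a fixed nonzero sign. So the system is still perfect, as in [FMM]. In particular, the weights of Theorem 3(2), paired with powers of $x$ whose exponents are distinct modulo $\mathbb Z$, form a perfect system whenever the moments are finite. This is the Jacobi setting of [M].

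## 5. Proof of Theorem 3

Fix a Meijer vector satisfying (A). Call a list $(z_0,\dots,z_{q-2})$ *good* if there is a Descartes vector $\mathbf H$ with
$$\hat H_k(s)=\hat G_0(s)\prod_{i=0}^{k-1}\frac{s+z_i}{\ell_i(s)},\qquad0\le k<q.$$
By (7) and Theorem 1, the list $(\alpha_0,\dots,\alpha_{q-2})$ is good.

**Lemma 6.** Let $(z_0,\dots,z_{q-2})$ be good and let $0\le l\le q-2$. Suppose $z_i\le y<\beta_i$ for $l\le i\le q-2$. Then the list obtained by inserting $y$ at position $l$ and dropping the last entry is good.

*Proof.* The new vector must have $\tilde H_k=H_k$ for $k\le l$. For $k>l$, the Mellin transform of $\tilde H_k$ must be $\hat H_{k-1}\cdot(s+y)/\ell_{k-1}$. The hypothesis gives
$$s+y=\xi_k(s+z_{k-1})+\eta_k\,\ell_{k-1}(s)\qquad\text{with }\xi_k>0,\ \eta_k\ge0.$$
Hence the required vector is $\tilde H_m=\xi_mH_m+\eta_mH_{m-1}$ for all $m\in\mathbb Z$, with $q$-periodic coefficients $\xi_m>0$ and $\eta_m\ge0$.

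Expand a Wronskian of $\tilde{\mathbf H}$ by multilinearity. In each term the indices are weakly increasing, so each term is nonnegative. The term containing only the $\xi_m$ is positive. ∎

**Part 1.** Label the parameters so that $\nu_2,\dots,\nu_{q-1}\le\nu_1+1$. Take $\alpha_k=\nu_{k+1}$ and $\beta_k=\infty$ for $0\le k<q$. Start from the good list $(\nu_1,\dots,\nu_{q-1})$, and insert $\nu_1+l$ at position $l$ for $l=1,\dots,q-2$ in turn. At each step, the entries in positions $\ge l$ are among $\nu_2,\dots,\nu_{q-1}$, so Lemma 6 applies. The final list is $(\nu_1,\nu_1+1,\dots,\nu_1+q-2)$, which gives $H_k=w_k$.

For necessity, let $q=3$ and $\nu_2,\nu_3>\nu_1+1$. Shifting the Mellin contour gives $w_0\sim Cx^{\nu_1}$ with $C>0$, and $w_2=o(x^{\nu_1+1})$, as $x\to0$. As $x\to\infty$ we have [Lu, §5.7]
$$G^{3,0}_{0,3}(x\mid\nu_1,\nu_2,\nu_3)\sim \frac{2\pi}{\sqrt3}\,x^{(\nu_1+\nu_2+\nu_3-1)/3}e^{-3x^{1/3}},$$
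so $w_2/w_0\sim x^{2/3}$. Thus the positive function $h=w_2/(xw_0)$ tends to $0$ at both ends of $(0,\infty)$.

Choose $0<c<\max h$, and then a small $\varepsilon>0$. The function $\varepsilon+x(h-c)$ takes the signs $+,-,+,-$ in this order. So $(\varepsilon-cx)w_0+w_2$ has at least three zeros, and the AT property fails at $\mathbf n=(2,0,1)$.

**Part 2.** Take $(\alpha_0,\dots,\alpha_{q-1})=(a_1,\dots,a_q)$ and $(\beta_0,\dots,\beta_{q-1})=(b_2,\dots,b_q,b_1+1)$. Then (A) holds and $G_0=w_1$. Insert $b_{l+1}$ at position $l$ for $l=0,\dots,q-2$ in turn. Lemma 6 applies, because every $a_j\le b_{l+1}$, and $b_{l+1}<b_{i+2}=\beta_i$ for $l\le i\le q-2$. The final list is $(b_1,\dots,b_{q-1})$, for which
$$\hat H_k=\hat w_1\,\frac{s+b_1}{s+b_{k+1}}=\hat w_{k+1}.$$

**Part 3.** The function $E_{\nu+1}(x)=\int_1^\infty e^{-xt}t^{-\nu-1}dt$ has Mellin transform $\Gamma(s)/(s+\nu)$. By (3) and (7), the stated vector is the Meijer vector with
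$$(\alpha_k)=(\nu_1,\dots,\nu_{q-1},0),\qquad(\beta_k)=(\nu_2,\dots,\nu_{q-1},\infty,\nu_1+1).$$
The assumed inequalities give (A), so Theorem 1 applies. ∎
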